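\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Inverse problems for Poisson--Nernst--Planck systems:\\ rough anisotropic coefficients from one boundary patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for the static Poisson--Nernst--Planck system with reactions, which describes an electrolyser once the electric force on the ions is included. We prove that flux measurements on an arbitrarily small part of the boundary determine the diffusion tensors of the ions and the rates of reactions that are quadratic in the ions. The coefficients may be anisotropic and merely bounded and measurable in space, and they may depend on the potential and on the neutral concentrations. There is no gauge, and the tensors are given by an explicit formula. The corresponding statement for the Calder\'on problem is false. Under further hypotheses we also determine an analytic dependence on the ion concentrations and, from interior temperatures, the law of the potential. The proofs rest on the fact that boundary voltages can create a perfectly absorbing electrode at any prescribed place inside the cell.
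\end{abstract}

\section{Introduction}

In an electrolyser, ions move by diffusion and under an applied electric field, and they react in thin catalyst layers. The coefficients that govern these processes jump from one layer to the next, depend on direction in the porous components, and change with temperature and water content. One would like to find them without opening the cell, using the small part of its surface that is accessible.

Alberti, Gerner and Santacesaria \cite{AGS} formulated this as an inverse problem for a quasi-linear elliptic system. They proved uniqueness for scalar Lipschitz diffusion coefficients, from data on the whole boundary and interior temperatures, in a model with no reactions and no electric force on the ions. Reactions and the electric force were left for future work, the latter as the more realistic and more difficult model \cite[Appendix B]{AGS}. The goal of this paper is to treat that model, with reactions and with data on one patch.

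Our main result shows that the electric force removes the obstructions of the purely diffusive problem. The fluxes through any open part of the boundary determine bounded measurable anisotropic diffusion tensors of the ions, and also the mass-action rates of the electrolyser reactions. Without the electric force the problem contains the Calder\'on problem. There, anisotropic coefficients are determined at best up to a change of variables, and a recently announced example \cite{OA2} shows that even scalar bounded measurable coefficients are not determined in three dimensions.

The main ingredient is Lemma~\ref{L:virtual}. A dilute ion of charge $q$ in a potential $\psi$ experiences the effective conductivity $e^{q\psi}D$. We choose $\psi$ almost constant outside an ellipsoid and a thin stem that joins it to the patch. We have little control of $\psi$ in the stem and near the surface of the ellipsoid, but a Hardy inequality shows that none is needed: in the limit, the ellipsoid absorbs every ion that reaches it. The measured current is then the capacity of the ellipsoid with respect to $D$, and small ellipsoids give $D$ pointwise. Neither complex geometrical optics solutions nor unique continuation for the unknown coefficients are used.

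Section~\ref{S:setup} describes the model and the measurements. Section~\ref{S:results} contains the results, their limitations and a comparison with earlier work. The proofs are in Section~\ref{S:proofs}, and the appendix collects the facts about ellipsoids that we need.

\section{Setup of the problem}\label{S:setup}

\subsection{The equations and the unknowns}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\mathcal N$, and let $\Gamma\subset\partial\Omega$ be non-empty and relatively open. For $1\le i\le M$ we consider
\begin{equation}\label{E:PNP}
\dv N_i=g_i(c,u,x),\qquad N_i=-D_i(c,u,x)\,(\nabla c_i-q_ic_i\nabla u),\qquad \dv(\epsilon\nabla u)=q\cdot c\qquad\text{in }\Omega.
\end{equation}
The rest of the boundary is insulating: $\mathcal N\cdot N_i=0$ and $\mathcal N\cdot\epsilon\nabla u=0$ on $\partial\Omega\setminus\Gamma$. Here:
\begin{itemize}[noitemsep]
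\item $u$ is the electric potential, with the sign convention of \cite{AGS}, and $\epsilon$ is the known permittivity;
\item $q_i$ is the known charge of species $i$. Species $1,\dots,m$ are ions ($q_i\neq0$), where $m\geq1$, and the others are neutral;
\item $c=(c',c'')\in\R^m\times\PP$ collects the ionic and the neutral concentrations, where $\PP\subset\R^{M-m}$ is open, for instance the positive orthant (if $m=M$, this variable is omitted);
\item $N_i$ is the particle flux, $D_i$ the unknown diffusion tensor and $g_i$ the unknown reaction term.
\end{itemize}
This is the static model of \cite[Appendix B]{AGS} with the Nernst--Einstein relation: the mobility equals $\beta D_i$ for a known constant $\beta>0$, which we have normalised to $1$.

In \cite{AGS} the coefficients $\hat D_i,\hat g_i$ are functions of $(c,T,x)$, where $T$ is the temperature, and $u=\phi(c,T,x)$ for an unknown law $\phi$ that is increasing in $T$. If $T=h(c,u,x)$ is the inverse relation, that model takes the form \eqref{E:PNP} with
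\begin{equation}\label{E:hat}
D_i(c,u,x)=\hat D_i(c,h(c,u,x),x),\qquad g_i(c,u,x)=\hat g_i(c,h(c,u,x),x).
\end{equation}
Voltmeter readings determine $\phi$ at boundary points up to an additive constant \cite[Lemma 4.5]{AGS}. Once this constant is fixed, prescribing $(c,T)$ on $\Gamma$ is the same as prescribing $(c,u)$. We work with $u$ and return to $T$ in Corollary~\ref{C:temp}.

\subsection{The measurements}

Put $X=H^1(\Omega)\cap L^\infty(\Omega)$, $V=\{\varphi\in H^1(\Omega):\varphi|_\Gamma=0\}$ and
\[
\HH=\Bigl\{\psi\in X:\int_\Omega\epsilon\nabla\psi\cdot\nabla\varphi=0\text{ for all }\varphi\in V\Bigr\}.
\]
The linear space $\HH$ contains the constants. It consists of the potentials that voltages on $\Gamma$ produce when no ions are present. For $(c,u)\in X^{M+1}$ we define
\begin{equation}\label{E:flux}
\JJ_i(\varphi)=-\int_\Omega N_i\cdot\nabla\varphi-\int_\Omega g_i\varphi,\qquad\varphi\in H^1(\Omega).
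\end{equation}
We call $(c,u)$ a weak solution if $\JJ_i(\varphi)=0$ and $\int_\Omega\epsilon\nabla u\cdot\nabla\varphi=-\int_\Omega(q\cdot c)\varphi$ for all $i$ and all $\varphi\in V$. In that case $\JJ_i(\varphi)$ depends only on $\varphi|_\Gamma$, and $\JJ_i$ is the weak form of the inflow $-\mathcal N\cdot N_i|_\Gamma$.

An \emph{experiment} is a triple $(p,\psi,f)\in\PP\times\HH\times X^m$ with $f_1,\dots,f_m\ge0$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{The inverse problem.} Find $D_i$ and $g_i$ from the following data, given for every experiment and all sufficiently small $t>0$:
\begin{align}
&\text{Prescribe on }\Gamma:&&u=\psi,\qquad c_i=t\,e^{q_i\psi}f_i\quad(i\le m),\qquad c''=p,\label{E:bc}\\
&\text{Measure on }\Gamma:&&\JJ_1,\dots,\JJ_M.\label{E:meas}
\end{align}
\end{minipage}}
\medskip

\noindent The factor $e^{q_i\psi}$ is only a convenient parametrisation of the boundary concentrations. Two models $(D^1,g^1)$ and $(D^2,g^2)$, with the same $\Omega,\Gamma,\epsilon,q$, \emph{have the same data} if in each experiment their fluxes \eqref{E:meas} agree for all $t$ below some positive threshold, which may depend on the experiment.

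\section{Main results}\label{S:results}

A function of $(c,s,x)\in(\R^m\times\PP)\times\R\times\Omega$ is called \emph{regular} if it is measurable in $x$, bounded on $K\times\R\times\Omega$ for every compact $K\subset\R^m\times\PP$, and locally Lipschitz in $(c,s)$, uniformly in $x$. No continuity in $x$ is required. We always assume the following, for some $\lambda>0$.
\begin{enumerate}[label=(A\arabic*),noitemsep]
\item $\epsilon$ is a bounded measurable symmetric matrix field on $\R^3$ with $\epsilon\ge\lambda I$. A weak solution of $\dv(\epsilon\nabla y)=0$ in a connected open set vanishes identically if it vanishes on a non-empty open subset.
\item Each $D_i$ is a regular symmetric matrix field with $D_i\ge\lambda I$.
\item $g_i=\sum_{j,l=1}^m r_{ijl}(c,s,x)\,c_jc_l$ with regular functions $r_{ijl}=r_{ilj}$.
\end{enumerate}
The unique continuation property in (A1) holds for Lipschitz $\epsilon$ \cite{GL}. It also holds for Lipschitz layers separated by finitely many disjoint Lipschitz surfaces. Indeed, a solution that vanishes on one side of an interface also solves the equation whose coefficient is extended from the other side.

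Assumption (A3) covers mass-action kinetics, with regular rate constants, for the electrolyser reactions of \cite{AGS},
\begin{equation}\label{E:react}
2\,\mathrm{OH}^-\rightleftharpoons\mathrm{H_2O}+\tfrac12\mathrm{O_2}+2\,\mathrm e^-,\qquad 2\,\mathrm{H_2O}+2\,\mathrm e^-\rightleftharpoons\mathrm{H_2}+2\,\mathrm{OH}^-.
\end{equation}
Each of the four rates is exactly quadratic in the charged species, so in this case the $r_{ijl}$ do not depend on $c'$.

\subsection{The forward problem}

\begin{thm}[Dilute solutions]\label{T:forward}
For every experiment there are $\delta,t_0>0$ such that, for $0<t<t_0$, problem \eqref{E:PNP}, \eqref{E:bc} has exactly one weak solution with $\|c-(0,p)\|_{L^\infty}\le\delta$.
\end{thm}

The measurements always refer to this solution. The applied voltage need not be small.

\subsection{The inverse problem}

\subsubsection{Boundary measurements}

\begin{thm}[Uniqueness for rough anisotropic coefficients]\label{T:main}
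If two models have the same data, then for a.e.\ $x\in\Omega$ and all $(p,s)\in\PP\times\R$:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $D^1_i(0,p,s,x)=D^2_i(0,p,s,x)$ for $1\le i\le m$;
\item $r^1_{ijl}(0,p,s,x)=r^2_{ijl}(0,p,s,x)$ for $1\le i\le M$ and $1\le j,l\le m$.
\end{enumerate}
In particular, if the ionic diffusion tensors and the $r_{ijl}$ do not depend on $c'$, then the data determine all ionic diffusion tensors and all reaction terms.
\end{thm}

The last sentence applies to the classical Nernst--Planck law with the reactions \eqref{E:react}. The diffusion tensors of the neutral species need not be known. Part (i) is constructive. For a positive definite matrix $B$, let $Z_B=\{y\in\R^3:B^{-1}y\cdot y\le1\}$.

\begin{thm}[Reconstruction formula]\label{T:formula}
For every closed ellipsoid $Z\subset\Omega$ there are $\psi_n\in\HH$ and Lipschitz functions $0\le f^n\le1$, depending only on $\Omega,\Gamma,\epsilon$ and $Z$, with the following property. Fix $i\le m$ and $(p,s)\in\PP\times\R$. Let $\JJ_i^{t,n}$ be the flux in the experiment with $\psi=s+\psi_n$, $f_i=f^n$ and $f_j=0$ for $j\ne i$. Then
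\[
I(Z)=e^{-q_is}\lim_{n\to\infty}\lim_{t\to0}t^{-1}\JJ^{t,n}_i(f^n)
\]
exists. Let $x_0$ be a Lebesgue point of $D_i(0,p,s,\cdot)$ with Lebesgue value $A_0$, and put
\[
R(B)=\lim_{r\to0}\frac{8\pi r}{I(x_0+rZ_B)}.
\]
Then $R$ is well defined and smooth, and $A_0$ is the unique symmetric solution of the linear system
\begin{equation}\label{E:formula}
d^2R(I)[A_0,H]=\tfrac12\tr H\qquad\text{for all symmetric }H.
\end{equation}
If $D_i$ is scalar, then $D_i(0,p,s,x_0)=\lim_{r\to0}I(x_0+rZ_I)/(4\pi r)$.
\end{thm}

The scalar formula is the usual expression for the diffusion-limited current to a spherical microelectrode of radius $r$, although no electrode has been inserted into the cell.

We next allow the coefficients to depend on the ion concentrations. A model is \emph{analytic in the ions} if $D_i$ and $g_i$ are real analytic in $c'\in\R^m$ and all their $c'$-derivatives are regular.

\begin{thm}[Concentration-dependent laws]\label{T:nonlinear}
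Let two models be analytic in the ions and have the same data, and let $D_i^1=D_i^2$ for $i>m$. Assume one of the following:
\begin{enumerate}[label=(\alph*),noitemsep]
\item in both models, $D_1,\dots,D_m$ do not depend on $c'$;
\item for $i\le m$ we have $D^1_i(0,p,s,x)=d_i(p,s,x)\epsilon(x)$, where $d_i$ is scalar and, for each $p$, Lipschitz in $x$ uniformly in $s$.
\end{enumerate}
Then $D_i^1=D_i^2$ and $g_i^1=g_i^2$ for all $i$, all $(c,s)$ and a.e.\ $x$.
\end{thm}

Condition (b) holds when $\epsilon$ and the $D_i$ are scalar and Lipschitz. It restricts only the values at $c'=0$, so the higher Taylor coefficients may be anisotropic and discontinuous.

\begin{rem}\label{R:limits}
\begin{enumerate}[label=(\roman*),noitemsep]
\item The restriction to ions in Theorem~\ref{T:main}(i) is necessary. Suppose that a neutral species does not react, has a tensor $D_i(x)$, and does not enter the other coefficients. Its equation then decouples. Pushing $D_i$ forward by a diffeomorphism that equals the identity near $\partial\Omega$ changes no boundary measurement.
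\item We do not know whether Theorem~\ref{T:nonlinear} holds when neither (a) nor (b) is assumed. Without analyticity, its proof gives only the Taylor series at $c'=0$.
\item The proofs use arbitrarily large voltages, with ion concentrations that are small in terms of the voltage. We prove no stability estimate. We also use that the Nernst--Einstein factor $\beta$ is constant.
\end{enumerate}
\end{rem}

\subsubsection{Boundary and internal measurements}

The law $\phi$ cannot be recovered in the interior from boundary data \cite[Theorem 3.3]{AGS}. As in that paper, interior temperatures supply the missing information.

\begin{cor}[The law of the potential]\label{C:temp}
Let two models of the form \eqref{E:hat} satisfy the hypotheses of Theorem~\ref{T:nonlinear}. Suppose that $\phi^j(c,\cdot,x)$ is a bijection of $\R$ with inverse $h^j(c,\cdot,x)$, that $h^j$ is real analytic in $c'$, and that $h^j$ and its $c'$-derivatives are continuous in all variables, up to $\partial\Omega$. If in every experiment the temperatures $h^j(c^j,u^j,x)$, $j=1,2$, agree a.e.\ in $\Omega$ for small $t$, then $\phi^1=\phi^2$, and $\hat D_i^1=\hat D_i^2$ and $\hat g_i^1=\hat g_i^2$ for all $i$ and a.e.\ $x$.
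\end{cor}

\subsection{Comparison to other inverse problems in the mathematical literature}

\paragraph{The Calder\'on problem.} For $\dv(A\nabla y)=0$ with scalar $A$ and full data, uniqueness holds in three dimensions for smooth \cite{SU} and for Lipschitz coefficients \cite{CR}. In the plane it holds for bounded measurable ones \cite{AP}. Tensors are subject to Tartar's diffeomorphism invariance \cite{KV}. Two recent preprints announce uniqueness up to diffeomorphism for smooth metrics from one patch \cite{OA1}, and non-uniqueness for bounded measurable scalar coefficients in $\R^3$ \cite{OA2}. We use neither. In Theorem~\ref{T:main} the known permittivity fixes the coordinates, and no regularity of $D_i$ in $x$ is needed.

\paragraph{Nonlinear equations.} Our expansion in $t$ follows the linearisation method of Sun \cite{Sun} and its higher-order form \cite{FO,LLLS}. The latter is known to give results from an arbitrary patch for semilinear equations whose linear part is the Laplacian \cite{KU}. Two results are close to ours in spirit. C\^arstea \cite{Car} recovers a smooth tensor, without gauge, in the presence of a known $p$-Laplacian. Krupchyk, Lassas and Siltanen \cite{KLS} recover an anisotropic heat conductivity from time-dependent Joule heating. Both use the whole boundary.

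\paragraph{Electrodiffusion.} Work on inverse problems for drift--diffusion systems has concentrated on the fixed charge \cite{BEMP,LMZ,BEE}, often through a reduction to a conductivity equation. Egger, Pietschmann and Schlottbom \cite{EPS} identify a scalar nonlinear diffusion law that does not depend on $x$. We know of no earlier uniqueness theorem for spatially varying diffusion tensors in \eqref{E:PNP}. The result of \cite{AGS} is not a special case of ours. It concerns the model without drift, and there it allows an arbitrary Lipschitz dependence on all concentrations.

\paragraph{Probing and hybrid methods.} Runge approximation \cite{Lax} outside a needle underlies Ikehata's probe method \cite{Ike}, and is related to localised potentials \cite{Geb}. Those methods apply it to the equation under investigation. We apply it to the known Poisson equation, in order to modify the coefficient of the unknown one. This resembles the modulation of a conductivity by ultrasound \cite{ABCTF}, but here the modulation has infinite contrast and comes from the system itself. Inequality \eqref{E:hardy} below is a form of the ground state identity for the Witten Laplacian \cite{Wit}. Lemma~\ref{L:bound} adapts bounds that are uniform over incompressible drifts \cite{BKNR} and the logarithmic estimates of \cite{Dro}.

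\section{Proofs}\label{S:proofs}

Integrals and norms are taken over $\Omega$ unless otherwise indicated, and $\|\cdot\|_r$ is the $L^r$ norm. On $V$ we have $\|\varphi\|_6\le C\|\nabla\varphi\|_2$. We use the following standard facts \cite{Sta}, \cite[Chapter 8]{GT}. Let $A$ be bounded, measurable and uniformly elliptic, let $y-f\in V$ with $f\in X$, and suppose that $\int A\nabla y\cdot\nabla\varphi=\int F\varphi$ for all $\varphi\in V$, with $F$ bounded. Then $\|y\|_\infty\le\|f\|_\infty+C\|F\|_\infty$, and $y$ is continuous in $\Omega$. If $F=0$, then $\inf f\le y\le\sup f$. Moreover, solutions of homogeneous equations with a bounded zeroth-order term are bounded, on compact subsets, by a constant times their $L^2$ norm.

\subsection{The forward problem}

Fix an experiment, put $f_i=0$ for $i>m$, and let $c^*=(0,p)$. In the Slotboom variables $w_i$, defined by $c_i=c_i^*+e^{q_iu}w_i$, we have
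\[
N_i=-a_i\nabla w_i,\qquad a_i=e^{q_iu}D_i(c,u,x),
\]
and \eqref{E:bc} reads $w-tf\in V^M$, $u-\psi\in V$. Let $W_i\in f_i+V$ be the solution of
\begin{equation}\label{E:lin}
\int\gamma_i\nabla W_i\cdot\nabla\varphi=0\quad\text{for all }\varphi\in V,\qquad\gamma_i=e^{q_i\psi}D_i(0,p,\psi,x).
\end{equation}
We write $v=(v_1,\dots,v_m)$ with $v_i=e^{q_i\psi}W_i$. Together with Theorem~\ref{T:forward} we prove the estimates
\begin{gather}
\|w\|_X+\|u-\psi\|_X\le Ct,\qquad\|t^{-1}w-W\|_{H^1}\le Ct,\label{E:expansion}\\
\|\varphi\nabla w\|_2\le Ct\|\nabla\varphi\|_2\qquad\text{for all }\varphi\in V\cap L^\infty.\label{E:cacc}
\end{gather}
In particular $c'/t$ is uniformly bounded and converges to $v$ in $L^2$.

\begin{proof}[Proof of Theorem~\ref{T:forward}]
Constants may depend on the model and the experiment, but not on $t$ or $\delta$.

\textit{Step 1: An invariant set.} For small $\delta$, let $\mathcal B_\delta$ be the set of pairs $(w,u)$ with the prescribed traces, $\|w\|_\infty\le\delta$ and $\|u-\psi\|_\infty\le1$. It is closed in $H^1$. Let $\mathcal T(w,u)=(\hat w,\hat u)$ solve the linear problems obtained by evaluating $a_i$, $g_i$ and $q\cdot c$ at $(w,u)$. By (A3), $|g_i|\le C\delta^2$. Hence $\|\hat w\|_\infty\le Ct+C\delta^2$ and $\|\hat u-\psi\|_\infty\le C\delta$. So there are $C_0,\delta_0>0$ such that $\mathcal T$ maps $\mathcal B_\delta$ into itself whenever $C_0t\le\delta\le\delta_0$.

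\textit{Step 2: Contraction.} For $\varphi\in V\cap L^\infty$, testing the equation for $\hat w_i$ with $\varphi^2\hat w_i$ gives
\[
\|\varphi\nabla\hat w_i\|_2^2\le C\delta\|\varphi\nabla\hat w_i\|_2\|\nabla\varphi\|_2+C\delta^3\|\varphi\|_2^2,
\]
and therefore
\begin{equation}\label{E:cacc0}
\|\varphi\nabla\hat w_i\|_2\le C\delta\|\nabla\varphi\|_2.
\end{equation}
Let $(\xi,\eta)$ be the difference of two elements of $\mathcal B_\delta$, and $(\hat\xi,\hat\eta)$ the difference of their images. The coefficients $a_i$ differ by at most $C(|\xi|+|\eta|)$. The terms $g_i$ differ by at most $C\delta(|\xi|+|\eta|)$, and the terms $q\cdot c$ by at most $C(|\xi|+\delta|\eta|)$. The energy estimate, with \eqref{E:cacc0} applied to the components of $(\xi,\eta)$, yields
\[
\|\nabla\hat\xi\|_2\le C\delta(\|\nabla\xi\|_2+\|\nabla\eta\|_2),\qquad\|\nabla\hat\eta\|_2\le C(\|\nabla\xi\|_2+\delta\|\nabla\eta\|_2).
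\]
Thus $\mathcal T$ has Lipschitz constant at most $C\sqrt\delta$ for the metric $\|\nabla\xi\|_2+\sqrt\delta\|\nabla\eta\|_2$. We decrease $\delta_0$ so that this is at most $1/2$.

\textit{Step 3: Conclusion.} There is a unique fixed point in $\mathcal B_{\delta_0}$, and it lies in $\mathcal B_{C_0t}$. This gives \eqref{E:cacc} and, by energy estimates, the first bound in \eqref{E:expansion}. The second follows by subtracting \eqref{E:lin}, since $\|a_i-\gamma_i\|_\infty\le Ct$ and $\|g_i\|_\infty\le Ct^2$. Finally, any weak solution satisfies $\|u-\psi\|_\infty\le C\|c-c^*\|_\infty$. It therefore lies in $\mathcal B_{\delta_0}$ if $\|c-c^*\|_\infty$ is small enough.
\end{proof}

\subsection{Virtual electrodes}

\subsubsection{The choice of the voltages}

\begin{lem}\label{L:runge}
Let $Z\subset\Omega$ be a closed ellipsoid. There are open sets $O_n\supset\operatorname{int}Z$, Lipschitz functions $0\le f^n\le1$ and potentials $\psi_n\in\HH$ such that:
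\begin{enumerate}[label=(\roman*),noitemsep]
\item $f^n=0$ on $O_n\setminus Z$, and $f^n\to1$ in $H^1(\Omega)$;
\item $|\psi_n|\le1/n$ a.e.\ in $\Omega\setminus O_n$;
\item $\psi_n\to1_Z$ in measure in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: An extended domain.} Take an open ball $B_*$ centred on $\Gamma$ with $B_*\cap\partial\Omega\subset\Gamma$. Put $\tilde\Omega=\Omega\cup B_*$ and $E=B_*\setminus\overline\Omega$. The symmetric form
\[
b(y,\varphi)=\int_{\tilde\Omega}\epsilon\nabla y\cdot\nabla\varphi+\int_Ey\varphi
\]
is coercive on $H^1(\tilde\Omega)$, by the Poincar\'e inequalities in $B_*$ and in $\Omega$. For $F\in L^2(\tilde\Omega)$, define $GF$ by $b(GF,\varphi)=\int_{\tilde\Omega}F\varphi$. If $F\in C_c^\infty(E)$, testing with $(\pm GF-\|F\|_\infty)_+$ shows that $|GF|\le\|F\|_\infty$. Elements of $V$ extend by zero to $H^1(\tilde\Omega)$, so in this case $GF|_\Omega\in\HH$.

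\textit{Step 2: The stem.} Join the centre of $Z$ to a point of $E$ by a polygonal arc in $\tilde\Omega$. Let $S_n\Subset\tilde\Omega$ be its open $r_n$-neighbourhood, where $r_n\to0$, and put $O_n=\operatorname{int}Z\cup S_n$. Let $f^n$ be $0$ within distance $r_n$ of the arc and $1$ beyond distance $\sqrt{r_n}$, and let it be affine in the logarithm of the distance in between. Then $\|\nabla f^n\|_2^2\le C/|\log r_n|$, which proves (i).

\textit{Step 3: Approximation.} Fix $n$. Choose a closed ellipsoid $Z'\subset\operatorname{int}Z$ with $|Z\setminus Z'|<1/n$, and a connected open set $O'\Subset O_n$ that contains $Z'$ and meets $E$. Put $Y=(\tilde\Omega\setminus\overline{O'})\cup Z'$. We claim that $1_{Z'}$ is in the $L^2(Y)$-closure of $\{GF:F\in C_c^\infty(O'\cap E)\}$.

Let $F_0\in L^2(Y)$ be orthogonal to this space, extend it by zero, and put $y=GF_0$. By symmetry of $G$, we have $y=0$ in $O'\cap E$. Hence $\dv(\epsilon\nabla y)=0$ in $O'\setminus Z'$. This open set is connected, because $Z'$ is a compact convex subset of $O'$. By (A1), $y=0$ in $O'\setminus Z'$. If $\xi\in C_c^\infty(O'\cap\Omega)$ equals $1$ near $Z'$, then $\int_{Z'}F_0=b(y,\xi)=0$. This proves the claim.

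\textit{Step 4: The uniform bound.} In $\tilde\Omega\setminus\overline{O'}$, which contains the compact set $\partial O_n$, the functions $GF$ of Step 3 solve a homogeneous equation. By local boundedness we can choose $\psi_n=GF$ with $\|\psi_n-1\|_{L^2(Z')}<1/n$ and with $|\psi_n|<1/n$ near $\partial O_n$. Then
\[
\varphi=(\pm\psi_n-1/n)_+1_{\tilde\Omega\setminus O_n}
\]
belongs to $H^1(\tilde\Omega)$ and vanishes on the support of $F$. So $0=\pm b(\psi_n,\varphi)\ge b(\varphi,\varphi)$, and $\varphi=0$. This is (ii). Since $|S_n|\to0$, (iii) follows as well.
\end{proof}

\subsubsection{The virtual electrode lemma}

For a bounded, measurable, uniformly elliptic symmetric field $A$, let $\omega=\omega_{A,Z}$ minimise $\int A\nabla\omega\cdot\nabla\omega$ among all $\omega\in V$ with $\omega=1$ a.e.\ on $Z$. We denote the minimum by $\Cp_A(Z)>0$. Then $0\le\omega\le1$, and
\begin{equation}\label{E:EL}
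\int A\nabla\omega\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in V\text{ with }\varphi=0\text{ a.e.\ on }Z.
\end{equation}

\begin{lem}[Virtual electrode lemma]\label{L:virtual}
Let $\psi_n,f^n$ be as in Lemma~\ref{L:runge}, and let $q\in\R\setminus\{0\}$. Let $D(\sigma,x)$ be symmetric, bounded and uniformly elliptic on $\R\times\Omega$, measurable in $x$ and continuous in $\sigma$. Put $\gamma^n=e^{q\psi_n}D(\psi_n,x)$, $A=D(0,\cdot)$ and $\omega=\omega_{A,Z}$. Let $W^n\in f^n+V$ satisfy $\int\gamma^n\nabla W^n\cdot\nabla\varphi=0$ for all $\varphi\in V$. Then
\[
e^{q\psi_n/2}\nabla W^n\to-\nabla\omega\text{ in }L^2,\qquad W^n\to1-\omega\text{ in measure},\qquad\int\gamma^n\nabla W^n\cdot\nabla W^n\to\Cp_A(Z).
\]
Moreover, $e^{q\psi_n}W^n\le e^{|q|}$ on $\Gamma$.
\end{lem}

\begin{proof}
\textit{Step 1: A Hardy inequality.} Let $\psi\in\HH$ and $y\in V\cap L^\infty$. Testing the equation for $\psi$ with $e^{q\psi}y^2$ gives
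\[
q\int e^{q\psi}y^2\,\epsilon\nabla\psi\cdot\nabla\psi=-2\int e^{q\psi}y\,\epsilon\nabla\psi\cdot\nabla y.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:hardy}
\int e^{q\psi}y^2|\nabla\psi|^2\le C\int e^{q\psi}|\nabla y|^2,
\end{equation}
where $C$ does not depend on $\psi$. Suppose that $\theta\in C^1(\R)$ satisfies $|\theta(\sigma)|+|\theta'(\sigma)|\le Ce^{q\sigma/2}$. Then $\theta(\psi)y\in V$, and \eqref{E:hardy} and the Poincar\'e inequality give
\begin{equation}\label{E:theta}
\|\theta(\psi)y\|_{H^1}^2\le C\int e^{q\psi}|\nabla y|^2,
\end{equation}
again uniformly in $\psi$.

\textit{Step 2: A comparison function.} Put $\chi_n=f^n(1-\omega)$. It has the same trace on $\Gamma$ as $W^n$, vanishes a.e.\ in $\Omega\cap O_n$, and converges to $1-\omega$ in $H^1$. By Lemma~\ref{L:runge}(ii) we have $e^{q\psi_n}\chi_n\le e^{|q|}$, which proves the last assertion. The same property and dominated convergence give
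\begin{equation}\label{E:chi}
\gamma^n\nabla\chi_n\to-A\nabla\omega,\qquad e^{q\psi_n/2}\nabla\chi_n\to-\nabla\omega\qquad\text{in }L^2.
\end{equation}
The function $y_n=W^n-\chi_n$ belongs to $V$, and $|y_n|\le1$. The equation for $W^n$ gives
\begin{equation}\label{E:En}
\mathcal E_n:=\int\gamma^n\nabla y_n\cdot\nabla y_n=-\int\gamma^n\nabla\chi_n\cdot\nabla y_n.
\end{equation}
Hence $\mathcal E_n\le\int\gamma^n\nabla\chi_n\cdot\nabla\chi_n\le C$.

\textit{Step 3: $\mathcal E_n\to0$.} Choose $\theta\in C_c^\infty(-\frac12,\frac12)$ with $\theta=1$ on $[-\frac14,\frac14]$, and put $\tilde y_n=\theta(\psi_n)y_n$. By \eqref{E:theta}, $\tilde y_n$ is bounded in $V$. By Lemma~\ref{L:runge}(iii), it tends to $0$ in measure on $Z$. So every weak limit point $\tilde y\in V$ vanishes a.e.\ on $Z$.

For $n\ge4$ we have $\nabla\tilde y_n=\nabla y_n$ a.e.\ outside $O_n$, while $\nabla\chi_n=0$ a.e.\ in $O_n$. We may therefore replace $y_n$ by $\tilde y_n$ on the right of \eqref{E:En}. Along any subsequence with $\tilde y_n\rightharpoonup\tilde y$, \eqref{E:chi} and \eqref{E:EL} give
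\[
\mathcal E_n\to\int A\nabla\omega\cdot\nabla\tilde y=0.
\]
Thus the whole sequence $\mathcal E_n$ tends to $0$.

\textit{Step 4: Conclusion.} We now have $e^{q\psi_n/2}\nabla y_n\to0$ in $L^2$, and with \eqref{E:chi} this is the first assertion. By \eqref{E:theta} with $\theta(\sigma)=e^{q\sigma/2}$, also $e^{q\psi_n/2}y_n\to0$ in $L^2$. Since $\psi_n\to1_Z$ in measure, $y_n\to0$ in measure, which is the second. The third follows from \eqref{E:chi} and
\[
\int\gamma^n\nabla W^n\cdot\nabla W^n=\int\gamma^n\nabla\chi_n\cdot\nabla\chi_n-\mathcal E_n.\qedhere
\]
\end{proof}

\subsubsection{Small electrodes}

For a constant positive definite matrix $A_0$, let $U=U_{A_0,B}$ be the capacitary potential of $Z_B$ in $\R^3$. That is, $U=1$ on $Z_B$, $\dv(A_0\nabla U)=0$ outside $Z_B$, and $U\to0$ at infinity. We have $U=O(|y|^{-1})$ and $\nabla U=O(|y|^{-2})$. Multiplying $A_0$ by a positive number does not change $U$.

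\begin{lem}\label{L:small}
Let $x_0\in\Omega$ be a Lebesgue point of $A$ with Lebesgue value $A_0$, and let $\omega_r=\omega_{A,x_0+rZ_B}$. As $r\to0$, the functions $y\mapsto\omega_r(x_0+ry)$ and their gradients, extended by zero, converge to $U$ in $L^6(\R^3)$ and to $\nabla U$ in $L^2(\R^3)$, respectively. In particular,
\[
r^{-1}\Cp_A(x_0+rZ_B)\to\int_{\R^3}A_0\nabla U\cdot\nabla U.
\]
\end{lem}

\begin{proof}
Let $U_r(x)=U((x-x_0)/r)$, and let $\eta\in C_c^\infty(\Omega)$ equal $1$ near $x_0$. Where $\eta\ne1$, both $U_r$ and $\nabla U_r$ are $O(r)$. For small $r$, the function $\varphi=\omega_r-\eta U_r\in V$ vanishes on $x_0+rZ_B$. We use \eqref{E:EL} and the identity $\int A_0\nabla U_r\cdot\nabla(\eta\varphi)=0$ to obtain
\[
\int A\nabla\varphi\cdot\nabla\varphi=-\int A\nabla(\eta U_r)\cdot\nabla\varphi=-\int\eta\,(A-A_0)\nabla U_r\cdot\nabla\varphi+O(r)\|\nabla\varphi\|_2.
\]
The bounded functions $A(x_0+ry)$ converge to $A_0$ locally in measure. Hence $\|(A-A_0)\nabla U_r\|_2^2=o(r)$, and so $\|\nabla\varphi\|_2+\|\varphi\|_6=o(r^{1/2})$. Rescaling gives the assertions.
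\end{proof}

\subsection{Boundary measurements}

\subsubsection{Proofs of Theorems \ref{T:formula} and \ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
Take $\psi_n,f^n$ from Lemma~\ref{L:runge}. We apply Lemma~\ref{L:virtual} with $q=q_i$ and $D(\sigma,x)=D_i(0,p,s+\sigma,x)$. In the $n$th experiment, \eqref{E:lin} has $\gamma_i=e^{q_is}\gamma^n$ and $W_i=W^n$. By \eqref{E:flux} and \eqref{E:expansion},
\[
e^{-q_is}\lim_{t\to0}t^{-1}\JJ_i^{t,n}(f^n)=\int\gamma^n\nabla W^n\cdot\nabla f^n=\int\gamma^n\nabla W^n\cdot\nabla W^n.
\]
Hence $I(Z)=\Cp_A(Z)$ with $A=D_i(0,p,s,\cdot)$. Lemma~\ref{L:small} and \eqref{E:cap} give
\[
R(B)=\int_0^\infty\det(B+\tau A_0)^{-1/2}\,d\tau,
\]
and \eqref{E:formula} follows from Lemma~\ref{L:ellipsoid}(i). If $A_0=aI$, then $R(I)=2/a$, which is the scalar formula.
\end{proof}

The reaction terms are identified by the next lemma. In it we fix $p$ and the tensors $D_i(0,p,\cdot,\cdot)$ for $i\le m$, and $v$ is defined by \eqref{E:lin}.

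\begin{lem}\label{L:reaction}
Let $k\ge1$. For each multi-index $\alpha\in\mathbb N_0^m$ with $|\alpha|=k$, let $\kappa_\alpha(s,x)$ be bounded, measurable in $x$ and continuous in $s$. Suppose that
\[
\sum_{|\alpha|=k}\int\kappa_\alpha(\psi,x)\,v^\alpha=0
\]
in every experiment $(p,\psi,f)$. Then $\kappa_\alpha(\cdot,x)=0$ for all $\alpha$ and a.e.\ $x$.
\end{lem}

\begin{proof}
Multiplying the $f_j$ by arbitrary positive numbers shows that each summand vanishes. Fix $\alpha$, and put $\kappa=\kappa_\alpha$ and $\mu=\sum_{j\le m}\alpha_jq_j$.

\textit{Step 1: Constant $f$.} If all $f_j=1$, then all $W_j=1$. Using the potential $s+\tau\psi$, we find
\[
\int\kappa(s+\tau\psi,x)\,e^{\mu\tau\psi}=0\qquad\text{for all }s,\tau\in\R\text{ and }\psi\in\HH.
\]
The same holds for $\kappa_*$, the convolution of $\kappa$ in $s$ with any mollifier. Differentiating $l$ times at $\tau=0$ shows that $y_l(s)=\int\kappa_*(s,x)\psi^l$ satisfies $(\partial_s+\mu)^ly_l=0$. Since $y_l$ is bounded on $\R$, it vanishes if $\mu\neq0$, and it is constant if $\mu=0$.

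Put $\kappa_\#=\kappa_*$ in the first case and $\kappa_\#=\partial_s\kappa_*$ in the second. Then $\int\kappa_\#(s,x)\psi^l=0$ for all $l\ge0$. As $\psi$ is bounded, the Weierstrass theorem gives $\int\kappa_\#(s,x)\min\{|\psi|,1\}=0$. Taking $\psi=\psi_n$ from Lemma~\ref{L:runge}, we obtain $\int_Z\kappa_\#(s,x)\,dx=0$ for every closed ball $Z\subset\Omega$. Thus $\kappa_\#=0$. This proves the lemma if $\mu\ne0$. If $\mu=0$, it shows that $\kappa=\kappa(x)$.

\textit{Step 2: The case $\mu=0$.} Choose $j$ with $\alpha_j\ge1$. Take $f_j=1+\tau f^n$ with $\tau\ge0$, all other components of $f$ equal to $1$, and $\psi=\psi_n$. Then $\int\kappa\,(1+\tau W^n)^{\alpha_j}=0$, where $W^n$ is as in Lemma~\ref{L:virtual} for the ion $j$. Hence $\int\kappa=\int\kappa W^n=0$. Since $0\le W^n\le1$, we may let $n\to\infty$. We obtain $\int\kappa\,\omega_{A,Z}=0$ for every closed ball $Z\subset\Omega$, where $A=D_j(0,p,0,\cdot)$.

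Let $y\in V$ solve $\int A\nabla y\cdot\nabla\varphi=\int\kappa\varphi$ for all $\varphi\in V$. It is continuous in $\Omega$. If $y\not\equiv0$, then after a change of sign $y\ge\delta>0$ on some ball $Z$. By truncation, $\omega=\omega_{A,Z}$ also minimises the energy under the constraint $\omega\ge1$ on $Z$. Since $y-\delta\omega\ge0$ on $Z$, it follows that $\int A\nabla\omega\cdot\nabla(y-\delta\omega)\ge0$. Therefore
\[
0=\int\kappa\omega=\int A\nabla y\cdot\nabla\omega\ge\delta\Cp_A(Z)>0,
\]
a contradiction. So $y=0$, and hence $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The experiments in Theorem~\ref{T:formula} do not depend on the model. That theorem therefore gives (i) for each $(p,s)$ and a.e.\ $x$. We apply this to a countable dense set of pairs $(p,s)$ and use continuity in $(p,s)$.

By (i), the two models have the same $v$ in each experiment. From \eqref{E:flux} and \eqref{E:expansion},
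\[
-\lim_{t\to0}t^{-2}\JJ_i(1)=\sum_{j,l=1}^m\int r_{ijl}(0,p,\psi,x)\,v_jv_l.
\]
Subtracting these identities for the two models and applying Lemma~\ref{L:reaction} with $k=2$ gives (ii).
\end{proof}

\subsubsection{Proof of Theorem~\ref{T:nonlinear}}

In case (b) we need to know that the concentrations $v_i$ stay bounded inside the virtual electrode.

\begin{lem}\label{L:bound}
Let $q\ne0$. Let $d(\sigma,x)$ be continuous, bounded above and below by positive constants, and Lipschitz in $x$ uniformly in $\sigma$. Suppose that $\psi\in\HH$, that $0\le W\in X$, and that $\int e^{q\psi}d(\psi,x)\,\epsilon\nabla W\cdot\nabla\varphi=0$ for all $\varphi\in V$. Then
\[
\|e^{q\psi}W\|_{L^\infty(\Omega)}\le C\|e^{q\psi}W\|_{L^\infty(\Gamma)},
\]
where $C$ does not depend on $\psi$ or $W$.
\end{lem}

\begin{proof}
Replacing $\psi$ by $-q\psi$ and rescaling the first variable of $d$, we may assume $q=-1$. Put
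\[
\Phi(\sigma,x)=\int_0^\infty\frac{e^{-\tau}}{d(\sigma-\tau,x)}\,d\tau,\qquad\text{so that}\qquad\partial_\sigma\Phi+\Phi=\frac1d.
\]
The function $\Phi$ is bounded above and below by positive constants and is uniformly Lipschitz in $x$, and $\partial_\sigma\Phi$ is continuous. By mollification in $x$, we have $\nabla[\Phi(\psi,x)]=\partial_\sigma\Phi(\psi,x)\nabla\psi+\mathbf b$, where $|\mathbf b|\le C$ independently of $\psi$. Write $e^{-\psi}W=\Phi(\psi,x)\eta$. Then
\begin{equation}\label{E:eta}
e^{-\psi}d\,\nabla W=d\Phi\nabla\eta+\eta\nabla\psi+\eta d\,\mathbf b.
\end{equation}
By homogeneity it suffices to bound $\eta$ when $\eta\le1$ on $\Gamma$.

For $l\ge0$, put $\varphi_l=(e^{-l}-\eta^{-1})_+$ and $y_l=(\log\eta-l)_+$, both understood as $0$ where $\eta=0$. They belong to $V$, and $\eta\nabla\varphi_l=\nabla y_l$. We test the equation with $\varphi_l$. The second term in \eqref{E:eta} contributes $\int\epsilon\nabla\psi\cdot\nabla y_l=0$, so
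\[
\int d\Phi\,\epsilon\nabla y_l\cdot\nabla y_l=-\int d\,\epsilon\mathbf b\cdot\nabla y_l.
\]
With $a(l)=|\{\log\eta>l\}|$, this gives $\|\nabla y_l\|_2^2\le Ca(l)$. By the Sobolev inequality, $a(l')\le C(l'-l)^{-6}a(l)^3$ for $l'>l\ge0$. Stampacchia's iteration \cite[Lemme 4.1]{Sta} shows that $a(l)=0$ for some $l$ depending only on $C$ and $|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonlinear}]
We prove the following statement by induction on $k\ge2$.
\begin{itemize}
\item[$(H_k)$] At $c'=0$, the $c'$-derivatives of $D_i^1-D_i^2$ vanish up to order $k-2$, and those of $g_i^1-g_i^2$ vanish up to order $k-1$, for all $i,p,s$ and a.e.\ $x$.
\end{itemize}
Analyticity then gives the theorem. Statement $(H_2)$ follows from Theorem~\ref{T:main}, the hypothesis on the neutral species, and (A3). In particular, $\gamma_i$, $W_i$ and $v$ are the same in both models. Assume $(H_k)$, and write
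\begin{align*}
D_i^1-D_i^2&=\sum_{|\alpha|=k-1}F_{i\alpha}(c'',s,x)\,(c')^\alpha+O(|c'|^k),\\
g_i^1-g_i^2&=\sum_{|\alpha|=k}\kappa_{i\alpha}(c'',s,x)\,(c')^\alpha+O(|c'|^{k+1}).
\end{align*}
We must show that the regular functions $F_{i\alpha}$ and $\kappa_{i\alpha}$ vanish.

\textit{Step 1: An integral identity.} Fix an experiment, and let $z^j=(w^j,u^j)$ be the two solutions. Let $\mathcal T^1$ be the contraction from the proof of Theorem~\ref{T:forward} for the first model, with $\delta_0$ suitable for both. We write $a_i^j[z]$ and $g_i^j[z]$ for the coefficients of model $j$ evaluated at $z$. By $(H_k)$ and \eqref{E:expansion},
\[
\|(a_i^1[z^2]-a_i^2[z^2])\nabla w_i^2\|_2+\|g_i^1[z^2]-g_i^2[z^2]\|_2\le Ct^k.
\]
Thus $\|\mathcal T^1z^2-z^2\|_{H^1}\le Ct^k$, and the contraction property gives $\|z^1-z^2\|_{H^1}\le Ct^k$.

Let $W'\in X$ satisfy $\int\gamma_i\nabla W'\cdot\nabla\varphi=0$ for all $\varphi\in V$. In the equality $\JJ_i^1(W')=\JJ_i^2(W')$ we decompose
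\begin{align*}
a_i^1[z^1]\nabla w_i^1-a_i^2[z^2]\nabla w_i^2={}&\gamma_i\nabla(w_i^1-w_i^2)+(a_i^1[z^1]-\gamma_i)\nabla(w_i^1-w_i^2)\\
&+(a_i^1[z^1]-a_i^1[z^2])\nabla w_i^2+(a_i^1[z^2]-a_i^2[z^2])\nabla w_i^2.
\end{align*}
The first term is orthogonal to $\nabla W'$, because $w_i^1-w_i^2\in V$. The second is $O(t^{k+1})$ in $L^2$ by \eqref{E:expansion}, and so is the third by \eqref{E:cacc}. By (A3), $g_i^1[z^1]-g_i^1[z^2]$ is also $O(t^{k+1})$ in $L^2$. We divide by $t^k$ and let $t\to0$. By \eqref{E:expansion} and dominated convergence,
\begin{equation}\label{E:identity}
\sum_{|\alpha|=k-1}\int v^\alpha e^{q_i\psi}F_{i\alpha}(p,\psi,x)\nabla W_i\cdot\nabla W'=\sum_{|\alpha|=k}\int\kappa_{i\alpha}(p,\psi,x)\,v^\alpha W'.
\end{equation}

\textit{Step 2: The reactions.} For $W'=1$ the left side of \eqref{E:identity} vanishes. Lemma~\ref{L:reaction} gives $\kappa_{i\alpha}=0$. Moreover $F_{i\alpha}=0$ for $i>m$, and in case (a) for all $i$. It remains to treat $i\le m$ in case (b).

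\textit{Step 3: A virtual electrode for all ions.} Multiplying the $f_j$ by positive numbers, with $W'$ fixed, shows that each summand on the left of \eqref{E:identity} vanishes. Fix $\alpha,p,s$ and an ellipsoid $Z$. Take $\psi=s+\psi_n$, $f_j=f^n$ for all $j\le m$, and $W'=W_i$. By the last assertion of Lemma~\ref{L:virtual} and by Lemma~\ref{L:bound}, all $v_j$ are bounded uniformly in $n$.

Let $\omega_j$ be the capacitary potential of $Z$ for $d_j(p,s,\cdot)\epsilon$. By Lemma~\ref{L:virtual}, $v_j\to e^{q_js}(1-\omega_j)$ in measure on $\Omega\setminus Z$. Also $e^{q_i\psi_n}\nabla W_i\otimes\nabla W_i$ converges in $L^1$ to $\nabla\omega_i\otimes\nabla\omega_i$, which vanishes on $Z$. Since $F_{i\alpha}(p,\cdot,\cdot)$ is bounded, we obtain in the limit
\begin{equation}\label{E:limit}
\int\prod_{j=1}^m(1-\omega_j)^{\alpha_j}\,F_{i\alpha}(p,s,x)\nabla\omega_i\cdot\nabla\omega_i=0.
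\end{equation}

\textit{Step 4: Localisation.} Let $x_0$ be a Lebesgue point of $\epsilon$ and of $F_{i\alpha}(p,s,\cdot)$, with Lebesgue values $\epsilon_0$ and $F_0$. Take $Z=x_0+rZ_B$ in \eqref{E:limit}, divide by $r$ and let $r\to0$. The $d_j$ are scalar and continuous, so by Lemma~\ref{L:small} all rescaled $\omega_j$ converge to the same function $U=U_{\epsilon_0,B}$. Hence
\[
\int_{\R^3}(1-U)^{k-1}F_0\nabla U\cdot\nabla U=0\qquad\text{for every }B.
\]
Lemma~\ref{L:ellipsoid}(ii) gives $F_0=0$. By continuity in $(p,s)$, this proves $(H_{k+1})$.
\end{proof}

\subsection{Interior measurements}

\begin{proof}[Proof of Corollary~\ref{C:temp}]
By Theorems~\ref{T:nonlinear} and~\ref{T:forward}, the two models have the same solution $(c,u)$ for small $t$. So $H=h^1-h^2$ satisfies $H(c,u,x)=0$ a.e.\ in $\Omega$. Suppose that the $c'$-derivatives of $H$ of order less than $k$ vanish at $c'=0$, which is an empty condition for $k=0$. Take constant data $\psi=s$ and $f=a\in(0,\infty)^m$, so that $v_j=a_je^{q_js}$. Dividing $H(c,u,x)=0$ by $t^k$ and using \eqref{E:expansion}, we obtain
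\[
\sum_{|\alpha|=k}\frac1{\alpha!}\,\partial_{c'}^\alpha H(0,p,s,x)\,v^\alpha=0.
\]
Since $a$, $p$ and $s$ are arbitrary, the derivatives of order $k$ vanish too. By induction and analyticity, $h^1=h^2$. Hence $\phi^1=\phi^2$, and \eqref{E:hat} gives the remaining assertions.
\end{proof}

\appendix
\section{Capacitary potentials of ellipsoids}

Let $A_0=I$ and $B=\operatorname{diag}(b_1,b_2,b_3)$. Outside $Z_B$ we use the coordinates $y_j=\sqrt{b_j+\tau}\,\vartheta_j$, with $\tau>0$ and $\vartheta\in S^2$. The classical formula for the ellipsoidal conductor \cite[Chapter VII]{Kel} is
\[
U=\frac{\varrho(\tau)}{\varrho(0)},\qquad\varrho(\tau)=\int_\tau^\infty\det(B+\tau'I)^{-1/2}\,d\tau'.
\]
Put $\nu_j=\vartheta_j/\sqrt{b_j+\tau}$. Then $\nabla\tau=2\nu/|\nu|^2$ and $dy=\frac12\det(B+\tau I)^{1/2}|\nu|^2\,d\tau\,d\vartheta$. So $\nabla U$ is parallel to $\nu$, and
\begin{equation}\label{E:density}
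|\nabla U|^2\,dy=2\varrho(0)^{-2}\det(B+\tau I)^{-1/2}\,d\tau\,d\vartheta.
\end{equation}
Integrating and making a linear change of variables, we find for all positive definite $A_0$ and $B$
\begin{equation}\label{E:cap}
\int_{\R^3}A_0\nabla U\cdot\nabla U=\frac{8\pi}{R(B)},\qquad R(B)=\int_0^\infty\det(B+\tau A_0)^{-1/2}\,d\tau.
\end{equation}

\begin{lem}\label{L:ellipsoid}
Let $A_0$ be positive definite.
\begin{enumerate}[label=(\roman*),noitemsep]
\item The function $R$ in \eqref{E:cap} is smooth, and $A_0$ is the unique symmetric solution of \eqref{E:formula}.
\item Let $F$ be a symmetric matrix and $l\ge0$. If $\int_{\R^3}(1-U)^lF\nabla U\cdot\nabla U=0$ for $U=U_{A_0,B}$ and every positive definite $B$, then $F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may differentiate under the integral sign. Since $R(B+\sigma A_0)=\int_\sigma^\infty\det(B+\tau A_0)^{-1/2}d\tau$, we have $dR(B)[A_0]=-(\det B)^{-1/2}$. Differentiating this at $B=I$ gives \eqref{E:formula}. At a positive definite matrix $P$, the second derivative of $\det^{-1/2}$ in a symmetric direction $H\ne0$ is
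\[
(\det P)^{-1/2}\Bigl(\tfrac14\bigl(\tr(P^{-1}H)\bigr)^2+\tfrac12\tr\bigl((P^{-1}H)^2\bigr)\Bigr)>0.
\]
So $d^2R(I)$ is positive definite, and the solution is unique.

(ii) After a linear change of variables we may assume that $A_0=I$ and that $F$ is diagonal. For diagonal $B$, put $M_j=\int_{\R^3}(1-U)^l(\partial_jU)^2$, so that $\sum_jF_{jj}M_j=0$. For a ball, $M_1=M_2=M_3>0$, and hence $\tr F=0$.

Now let $b_1>b_2=b_3$. Then $M_2=M_3$, and $\nu_1^2/|\nu|^2<\vartheta_1^2$ almost everywhere. Both $U$ and the density in \eqref{E:density} are independent of $\vartheta$, and $\vartheta_1^2$ has mean $1/3$ on $S^2$. Therefore $M_1<\frac13(M_1+M_2+M_3)$, that is, $M_1<M_2$. From $0=\sum_jF_{jj}M_j=F_{11}(M_1-M_2)$ we get $F_{11}=0$. The other diagonal entries vanish in the same way.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} G.~S. Alberti, W.~Gerner and M.~Santacesaria. Inverse problems for quasi-linear elliptic systems modeling electrolysers. arXiv:2602.16906, 2026.
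\bibitem{ABCTF} H.~Ammari, E.~Bonnetier, Y.~Capdeboscq, M.~Tanter and M.~Fink. Electrical impedance tomography by elastic deformation. \emph{SIAM J. Appl. Math.} 68, 2008.
\bibitem{AP} K.~Astala and L.~P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the plane. \emph{Ann. of Math.} 163, 2006.
\bibitem{BKNR} H.~Berestycki, A.~Kiselev, A.~Novikov and L.~Ryzhik. The explosion problem in a flow. \emph{J. Anal. Math.} 110, 2010.
\bibitem{BEE} M.~Burger, R.~S. Eisenberg and H.~W. Engl. Inverse problems related to ion channel selectivity. \emph{SIAM J. Appl. Math.} 67, 2007.
\bibitem{BEMP} M.~Burger, H.~W. Engl, P.~A. Markowich and P.~Pietra. Identification of doping profiles in semiconductor devices. \emph{Inverse Problems} 17, 2001.
\bibitem{CR} P.~Caro and K.~M. Rogers. Global uniqueness for the Calder\'on problem with Lipschitz conductivities. \emph{Forum Math. Pi} 4, 2016.
\bibitem{Car} C.~I. C\^arstea. Prescribed nonlinearity helps in an anisotropic Calder\'on-type problem. arXiv:2406.14970, 2024.
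\bibitem{Dro} J.~Droniou. Non-coercive linear elliptic problems. \emph{Potential Anal.} 17, 2002.
\bibitem{EPS} H.~Egger, J.-F. Pietschmann and M.~Schlottbom. On the uniqueness of nonlinear diffusion coefficients in the presence of lower order terms. arXiv:1703.07459, 2017.
\bibitem{FO} A.~Feizmohammadi and L.~Oksanen. An inverse problem for a semi-linear elliptic equation in Riemannian geometries. \emph{J. Differential Equations} 269, 2020.
\bibitem{GL} N.~Garofalo and F.-H. Lin. Monotonicity properties of variational integrals, $A_p$ weights and unique continuation. \emph{Indiana Univ. Math. J.} 35, 1986.
\bibitem{Geb} B.~Gebauer. Localized potentials in electrical impedance tomography. \emph{Inverse Probl. Imaging} 2, 2008.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{Ike} M.~Ikehata. Reconstruction of the shape of the inclusion by boundary measurements. \emph{Comm. Partial Differential Equations} 23, 1998.
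\bibitem{Kel} O.~D. Kellogg. \emph{Foundations of Potential Theory}. Springer, 1929.
\bibitem{KV} R.~Kohn and M.~Vogelius. Identification of an unknown conductivity by means of measurements at the boundary. \emph{SIAM--AMS Proc.} 14, 1984.
\bibitem{KLS} K.~Krupchyk, M.~Lassas and S.~Siltanen. Determining electrical and heat transfer parameters using coupled boundary measurements. \emph{SIAM J. Math. Anal.} 43, 2011.
\bibitem{KU} K.~Krupchyk and G.~Uhlmann. A remark on partial data inverse problems for semilinear elliptic equations. \emph{Proc. Amer. Math. Soc.} 148, 2020.
\bibitem{LLLS} M.~Lassas, T.~Liimatainen, Y.-H. Lin and M.~Salo. Inverse problems for elliptic equations with power type nonlinearities. \emph{J. Math. Pures Appl.} 145, 2021.
\bibitem{Lax} P.~D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. \emph{Comm. Pure Appl. Math.} 9, 1956.
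\bibitem{LMZ} A.~Leit\~ao, P.~A. Markowich and J.~P. Zubelli. On inverse doping profile problems for the stationary voltage-current map. \emph{Inverse Problems} 22, 2006.
\bibitem{OA1} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math, September 2026.
\bibitem{OA2} OpenAI. Nonuniqueness for bounded measurable scalar conductivities in three dimensions. Preprint, github.com/openai/math, September 2026.
\bibitem{Sta} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} 15, 1965.
\bibitem{Sun} Z.~Sun. On a quasilinear inverse boundary value problem. \emph{Math. Z.} 221, 1996.
\bibitem{SU} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.} 125, 1987.
\bibitem{Wit} E.~Witten. Supersymmetry and Morse theory. \emph{J. Differential Geom.} 17, 1982.
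\end{thebibliography}

\end{document}
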